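# Global solvability of the equilibrium HJB equation with controlled diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equilibrium Hamilton–Jacobi–Bellman equation of time-inconsistent stochastic control has a unique classical solution on every time horizon and in every dimension, when the control enters a uniformly nondegenerate diffusion coefficient. Costs may be recursive, with quadratic growth. For the extended system of Björk, Khapko and Murgoci, which also allows dependence on the initial state and nonlinear functions of expectations, we prove uniqueness in general. We prove global existence for this system when the control acts arbitrarily on one row and column of the covariance matrix and weakly on the rest. An explicit mean–variance example shows that, without such a restriction, classical solutions can become singular in finite time.

## 1. The problem and the results

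### 1.1. What was known

Yong [Y] derived an *equilibrium HJB equation* for control problems whose cost depends on the initial time, as it does under non-exponential discounting. He solved it when the diffusion is not controlled. Wei, Yong and Yu [WYY] treated recursive costs under the same restriction and stated that the controlled-diffusion case "is still open". Wang and Yong [WY] derived the corresponding equation for costs given by backward Volterra equations. Björk, Khapko and Murgoci [BKM] also allowed dependence on the initial state and nonlinear functions of expectations. They listed existence and uniqueness for their *extended HJB system* as a hard open problem.

The best subsequent results known to me are the following.

* For controlled diffusion, Lei and Pun [LP1, LP2, LP3] proved well-posedness on a **short horizon**. Their global results concern linear or quasilinear equations and special examples, or they assume an a priori estimate.
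* Wang, Yu, Zhang and Zhou [WYZZ] constructed relaxed equilibria. Huang, Yu and Zhang [HYZ] proved global well-posedness of an entropy-regularized extended system. Both papers control **only the drift** and leave controlled diffusion for future work.
* Desmettre [D] proved convergence of discrete equilibria with controlled diffusion, **assuming** that a classical solution exists.

### 1.2. The system

Let $S=[0,T]\times\mathbb R^d$, with points $z=(s,x)$, and let $U$ be a compact subset of a Euclidean space. The parameter $\theta=(t,y)\in\mathbb R^{1+d}$ is the time and state at which a cost is evaluated. We write $D=D_x$ and $a:P=\operatorname{tr}(aP)$. For a function $\Phi(\theta;z)$, put $\widehat\Phi(z)=\Phi(z;z)$. Derivatives under a hat are taken before setting $\theta=z$.

The data are a symmetric matrix $a(z,u)$, generators $F^i(\theta,z,u,v,r,p)$, terminal costs $h^i(\theta,x)$ for $1\le i\le n$, and a function $G(\theta,v)$. Here $v\in\mathbb R^n$, $r\in\mathbb R$ and $p\in\mathbb R^d$. With $G_i=\partial G/\partial v_i$ and $q=(q_1,\dots,q_n)\in(\mathbb R^d)^n$, define
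$$
\mathcal H(z,u,v,q,P)=a(z,u):P+\sum_i G_i(z,v)F^i(z,z,u,v,v_i,q_i).
$$

We make four assumptions.

**(A1)** $a$ is Lipschitz and $\lambda I\le a\le\Lambda I$, with $\lambda>0$.

**(A2)** $h^i\in C_b^\infty$. The function $G$ is smooth, and it and each of its derivatives are bounded when $v$ is bounded. Each $F^i$ is smooth in $(\theta,v,r,p)$. It and each of these derivatives are bounded and Lipschitz in all variables when $(v,r,p)$ is bounded.

**(A3)** $|h^i|\le L$, $|F^i_r|\le L$ and $|F^i|\le L(1+|v|+|r|+|p|^2)$. For $|v|,|r|\le M$,
$$
|\partial_{(\theta,v,r)}^j\partial_p^lF^i|\le L_M(1+|p|)^{2-l}\qquad(j+l\le2),
$$
and $F^i$ is Lipschitz in $(z,u)$ with constant $L_M(1+|p|^2)$.

**(A4)** There is a minimizer $\psi(z,v,q,P)$ of $\mathcal H(z,\cdot,v,q,P)$ over $U$ that is Lipschitz when $(v,q,P)$ is bounded.

A regular minimizer is also a standing assumption in [Y, WYY, LP3]. Assumption (A4) holds, for example, if $U$ is convex and $\mathcal H$ is uniformly strongly convex in $u$, with a $u$-gradient that is Lipschitz when $(v,q,P)$ is bounded.

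The equilibrium system is
$$
\begin{cases}
\partial_s\Theta^i+a(z,u(z)):D^2\Theta^i+F^i(\theta,z,u(z),v(z),\Theta^i,D\Theta^i)=0,\\
\Theta^i(\theta;T,x)=h^i(\theta,x),
\end{cases}\tag{1}
$$
coupled with
$$
v=\widehat\Theta,\qquad q=\widehat{D\Theta},\qquad P=\sum_iG_i(z,v)\widehat{D^2\Theta^i},\qquad u=\psi(z,v,q,P).\tag{2}
$$

We use the parabolic Hölder norms $|\cdot|_\alpha$ and $|\cdot|_{2+\alpha}$ for the distance $\operatorname{dist}(z,z')=|s-s'|^{1/2}+|x-x'|$. They include the supremum norm $|\cdot|_0$. A **classical solution** is a pair $(\Theta,u)$ satisfying (1)–(2), with $\Theta(\theta;\cdot)\in C_b^{1,2}(S)$ for every $\theta$ and $u,v\in C^\alpha(S)$ for some $\alpha>0$.

Take $n=1$, $G=v$ and $a=\frac12\sigma\sigma^\top$. Then $F=b\cdot p+g(t,z,u,r,\sigma^\top p)$ gives the equations of [Y, WYY], and replacing $r$ by $v$ gives that of [WY]. General $n$ and $G$, with $F^i=b\cdot p+g^i(\theta,z,u)$, give the system of [BKM]. A term depending on $\mathbb E X_T$ is included by writing $\mathbb E X_T=y+\mathbb E\int_t^Tb\,ds$.

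### 1.3. New results

Let $a'=(a^{jk})_{j,k\ge2}$ be $a$ with its first row and column deleted.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(d,\lambda,\Lambda)>0$ with the following property. Assume (A1)–(A4), and let $T$ be arbitrary. Then (1)–(2) has at most one classical solution. It has one in each of the following cases.*

**(I)** *$n=1$, $G(\theta,v)=v$, and $F,h$ do not depend on $y$.*

**(II)** *$|a'(z,u)-a'(z,\tilde u)|\le\varepsilon_0$ for all $z,u,\tilde u$.*

*Each $\theta$-derivative of the solution is bounded in $C^{2+\alpha}(S)$, uniformly in $\theta$, for some $\alpha>0$.*

Case (I) answers the question of [Y, WYY] for bounded, uniformly elliptic data, with no smallness condition. Case (II) allows all the forms of time inconsistency above. It imposes no restriction when $d=1$. It also covers one coordinate with controlled volatility together with any number of correlated factors.

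The solution is an equilibrium in the usual sense. Suppose $a=\frac12\sigma\sigma^\top$ and $F^i=b\cdot p+g^i(\theta,z,u,r,\sigma^\top p)$. Here $b,\sigma$ are bounded and Lipschitz, and $g^i$ satisfies the conditions imposed on $F^i$ in (A2)–(A3). For $\theta=(t,x)$ and a control $\nu$, let
$$
dX_s=b(s,X_s,\nu_s)\,ds+\sigma(s,X_s,\nu_s)\,dW_s,\qquad X_t=x,
$$
and let $Y^i$ be the bounded solution of
$$
Y^i_s=h^i(\theta,X_T)+\int_s^Tg^i(\theta,\tau,X_\tau,\nu_\tau,Y^i_\tau,Z^i_\tau)\,d\tau-\int_s^TZ^i_\tau\,dW_\tau .
$$
The cost is $J(t,x;\nu)=G(\theta,Y_t)$. Write $\nu\oplus_\epsilon u$ for the strategy that uses $\nu$ on $[t,t+\epsilon)$ and the feedback $u$ afterwards. The closed-loop equation is solved in the weak sense.

**Theorem 2.** *In this setting, a classical solution satisfies*
$$
J(t,x;\nu\oplus_\epsilon u)\ge J(t,x;u)-C\epsilon^{1+\alpha/2}
$$
*for all $(t,x)$, all $\epsilon\le T-t$, and all $U$-valued $\nu$ that are progressive for the Brownian increments after $t$.*

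The existence part of Theorem 1 fails if both (I) and (II) are dropped.

**Theorem 3.** *For every $T>0$ there is a non-recursive mean–variance problem in dimension $7$, satisfying (A1)–(A4), with no classical solution on $[0,T]$. It has a smooth solution for $s>0$, whose limit at $s=0$ is not differentiable.*

I do not treat degenerate diffusions or unbounded data. Existence also remains open when $n=1$, $G=v$, the costs depend on $y$, and (II) fails.

### 1.4. Method

The starting point is the method of Wang, Sun and Yong [WSY, Section 3] for quadratic backward stochastic Volterra equations. They freeze the diagonal unknown and obtain a family of *scalar* quadratic equations. They then estimate this family, and its dependence on the parameter, by an exponential change of variable and a Girsanov linearization. Their paper contains no control problem.

We freeze the feedback as well. An analytic version of their estimates gives bounds on parameter derivatives that are **independent of the feedback and of its regularity**. These derivatives are exactly the terms by which the equation for the diagonal differs from a Bellman equation. Evans–Krylov theory then supplies the missing second-order estimate.

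## 2. Standard tools

Let $Q_\rho(z_0)=[s_0,s_0+\rho^2)\times B_\rho(x_0)$. We write $\mathcal L=\partial_s+a(z):D^2$ for an operator with Borel coefficients satisfying $\lambda I\le a\le\Lambda I$. We use linear Schauder and $W^{1,2}_\ell$ theory, Hölder interpolation, and Campanato's criterion [LSU, Li]. We also use the following four results.

**Maximum principle.** Let $w\in C_b^{1,2}(S)$ and $K\ge0$. Suppose $\mathcal Lw+B\cdot Dw+cw\ge-K$ and $w(T,\cdot)\le K$, with $B$ bounded and $|c|\le L$. Then $w\le K(1+T)e^{LT}$. The bound does not depend on $B$.

**(T1) Krylov–Safonov weak Harnack inequality** [KS; Li, Ch. VII]. Let $0\le\zeta\in W^{1,2}_\infty(Q_\rho)$ satisfy $\mathcal L\zeta\le N$, with $N\ge0$. Suppose $\zeta\ge m$ on at least half of $[s_0+\rho^2/2,s_0+3\rho^2/4]\times B_{\rho/2}(x_0)$. Then $\zeta\ge cm-CN\rho^2$ on $Q_{\rho/2}$, where $c,C>0$ depend only on $d,\lambda,\Lambda$.

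**(T2) De Giorgi–Nash–Moser estimate** [LSU, Ch. III; Li, Ch. VI]. Let $B$ be a bounded, measurable, uniformly elliptic matrix, not necessarily symmetric. Weak solutions of $w_s+\operatorname{div}(BDw)=0$ in $Q_R$ satisfy
$$
\|Dw\|_{L^2(Q_\rho)}\le C(\rho/R)^{d/2+\gamma_0}\|Dw\|_{L^2(Q_R)}\qquad(\rho\le R).
$$
The constants $C$ and $\gamma_0\in(0,1)$ depend only on $d$ and the bounds on $B$. This form combines the Hölder estimate, Caccioppoli's inequality, and the parabolic Poincaré inequality
$$
\|w-\bar w\|_{L^2(Q_\rho)}\le C\rho\big(\|Dw\|_{L^2(Q_\rho)}+\|g\|_{L^2(Q_\rho)}\big)\quad\text{if }w_s=\operatorname{div}g,\tag{3}
$$
where $\bar w$ is the mean over $Q_\rho$.

**(T3) Evans–Krylov–Schauder theory** [Kr, W]. There is $\alpha_0(d,\lambda,\Lambda)\in(0,1)$ such that the following holds for $0<\alpha\le\alpha_0$. Let $a^\nu,f^\nu$ be continuous in $(\nu,z)\in U\times S$, with $\lambda I\le a^\nu\le\Lambda I$ and $|a^\nu|_\alpha\le K$. Then
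$$
V_s+\min_\nu\{a^\nu:D^2V+f^\nu\}=0,\qquad V(T,\cdot)=h
$$
has a solution with
$$
|V|_{2+\alpha}\le C\big(\sup_\nu|f^\nu|_\alpha+|h|_{2+\alpha}\big),\qquad C=C(d,\lambda,\Lambda,\alpha,K,T),
$$
whenever the right side is finite.

This global form reduces to the interior estimate for viscosity solutions in [W], as follows. By approximation, take $a^\nu$ Lipschitz in $x$. By subtraction, take $h=0$. On $[T,T+1]$ solve $\bar V_s=\Delta\bar V-\min_\nu f^\nu(T,\cdot)$ with $\bar V(T,\cdot)=0$. Extend $a^\nu,f^\nu$ constantly in time outside $[0,T]$. For $s\ge T$, add to every $f^\nu$ the function $-\bar V_s-\min_\nu\{a^\nu:D^2\bar V+f^\nu\}$, which is $C^\alpha$ and vanishes at $s=T$. The value function with terminal cost $\bar V(T+1,\cdot)$ is a bounded viscosity solution on $[-1,T+1]$. It equals $\bar V$ for $s\ge T$, and $S$ is now interior.

## 3. Two estimates for rough coefficients

In this section, extend functions and coefficients constantly in time for $s>T$. The extended functions lie in $W^{1,2}_\infty$. After increasing $K$, they satisfy the same differential inequalities almost everywhere. We may therefore use all cylinders based in $[0,\infty)\times\mathbb R^d$.

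The first lemma uses a triangular structure of the kind studied by Bensoussan and Frehse [BF].

**Lemma 4.** *Let $w_0,w_1\in C_b^{1,2}(S)$ satisfy $|w_k|_0+\|w_k(T,\cdot)\|_{C^2}\le K$ and*
$$
|\mathcal Lw_0|\le K(1+|Dw_0|^2),\qquad |\mathcal Lw_1|\le K(1+|Dw_0|^2+|Dw_1|^2).
$$
*Then $|w_0|_\gamma+|w_1|_\gamma\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda,K$.*

*Proof.* Fix $z_0$. Put $\kappa=K/\lambda$ and $\phi(f)=(1-e^{-\kappa f})/\kappa$. Then $e^{-2\kappa K}f\le\phi(f)\le f$ for $0\le f\le2K$.

For $w=w_0$ or $w_1$, let $\omega(\rho)=\operatorname{osc}_{Q_\rho}w$. One of the functions $w-\inf_{Q_\rho}w$ and $\sup_{Q_\rho}w-w$ is at least $\omega(\rho)/2$ on half of the set in (T1). Call it $f$. We have
$$
\mathcal L\phi(f)=e^{-\kappa f}(\mathcal Lf-\kappa\,aDf\cdot Df).\tag{4}
$$

For $w=w_0$, (4) is at most $K$. By (T1), $\omega(\rho/2)\le(1-c)\omega(\rho)+C\rho^2$. Iteration gives $\operatorname{osc}_{Q_\rho}w_0\le C_1\rho^{\gamma'}$ for some $\gamma'\in(0,1)$.

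For $w=w_1$, (4) is at most $K(1+|Dw_0|^2)$. On $Q_\rho$ define
$$
\chi=C_1^2\rho^{2\gamma'}-(w_0-w_0(z_0))^2\in[0,C_1^2\rho^{2\gamma'}].
$$
If $2KC_1\rho^{\gamma'}\le\lambda$, then $\mathcal L\chi\le\lambda-\lambda|Dw_0|^2$. Hence $\zeta=\phi(f)+\kappa\chi$ is nonnegative and $\mathcal L\zeta\le2K$. Now (T1) gives
$$
\omega(\rho/2)\le(1-c)\omega(\rho)+C\rho^{2\gamma'}.
$$
Iteration completes the proof. ∎

The second lemma extends Kruzhkov's one-dimensional observation [Kz] that the derivative of a solution satisfies an equation in divergence form.

**Lemma 5.** *There is $\varepsilon_0(d,\lambda,\Lambda)>0$ with the following property. Let $\rho_0\in(0,1]$, and suppose $|a'(z)-a'(\tilde z)|\le2\varepsilon_0$ whenever $\operatorname{dist}(z,\tilde z)\le2\rho_0$. Let $w\in C_b^{1,2}(S)$ satisfy*
$$
|w|_0+\|w(T,\cdot)\|_{C^2}\le K,\qquad|\mathcal Lw|\le K(1+|Dw|^2).
$$
*Then $|w|_\gamma+|Dw|_\gamma\le C$, where $\gamma>0$ and $C$ depend only on $d,\lambda,\Lambda,K,\rho_0$.*

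*Proof.* **Step 1: a Morrey estimate.** Take $\gamma_0$ from (T2) for matrices with ellipticity constant $\lambda/2$ and norm at most $4d\Lambda$. Put $\gamma_1=\gamma_0/2$ and
$$
\|g\|_{\mathcal M}=\sup_{z,\ \rho>0}\rho^{-d/2-\gamma_1}\|g\|_{L^2(Q_\rho(z))}.
$$
This norm is finite for bounded functions with compact support. For such matrices $B$, we claim that
$$
\varphi_s+\operatorname{div}(BD\varphi)=\operatorname{div}g,\quad\|D\varphi\|_{\mathcal M}<\infty
\quad\Longrightarrow\quad\|D\varphi\|_{\mathcal M}\le C\|g\|_{\mathcal M}.\tag{5}
$$
On $Q_R$, subtract from $\varphi$ the solution with right side $\operatorname{div}g$ and zero lateral and terminal data. By the energy inequality, its gradient has $L^2$ norm at most $C\|g\|_{L^2(Q_R)}$. Apply (T2) to the remainder with $\rho=\kappa R$, and take suprema:
$$
\|D\varphi\|_{\mathcal M}\le C\kappa^{\gamma_0-\gamma_1}\|D\varphi\|_{\mathcal M}+C_\kappa\|g\|_{\mathcal M}.
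$$
A small $\kappa$ gives (5).

**Step 2: a linear estimate.** Let $\varphi\in W^{1,2}_\infty([0,\infty)\times\mathbb R^d)$ be supported in $Q_1(0)$. Suppose $|a'-a'(0)|\le2\varepsilon_0\le\lambda/2$ there. We may set $a=a(0)$ outside $Q_1(0)$. Let $\bar a$ be $a$ with the block $a'$ replaced by $a'(0)$, and put $f=\varphi_s+\bar a:D^2\varphi$.

Since that block is constant,
$$
(\partial_1\varphi)_s+\operatorname{div}(BD\partial_1\varphi)=\partial_1f,
$$
where $B^{11}=\bar a^{11}$, $B^{1j}=2\bar a^{1j}$, $B^{j1}=0$ and $B^{jk}=\bar a^{jk}$ for $j,k\ge2$. The symmetric part of $B$ is $\bar a$. Thus (5) gives $\|D\partial_1\varphi\|_{\mathcal M}\le C\|f\|_{\mathcal M}$.

For the constant matrix $A_0=\operatorname{diag}(\lambda,a'(0))$,
$$
\varphi_s+A_0:D^2\varphi=\tilde f,\qquad|\tilde f|\le|f|+C|D\partial_1\varphi|.
$$
Differentiate this equation in each direction and apply (5) again:
$$
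\|D^2\varphi\|_{\mathcal M}\le C\|f\|_{\mathcal M}\le C\|\mathcal L\varphi\|_{\mathcal M}+C\varepsilon_0\|D^2\varphi\|_{\mathcal M}.
$$
Choose $\varepsilon_0$ so that the last term can be absorbed. The equation then bounds $\varphi_s$ as well. Apply (3) to each $\partial_k\varphi$ and use Campanato's criterion. This gives
$$
[D\varphi]_{\gamma_1}\le C\|\mathcal L\varphi\|_{\mathcal M}\le C|\mathcal L\varphi|_0.
$$

**Step 3: the quadratic term.** For $\rho\le\rho_0$, rescale $Q_\rho(z_0)$ to $Q_1(0)$ and apply Step 2 to a cutoff of $w-w(z_0)$. Lemma 4 gives $\operatorname{osc}_{Q_\rho}w\le C\rho^\gamma$. With $N=1+|Dw|_0$, we obtain
$$
\rho^{\gamma_1}[Dw]_{\gamma_1;Q_{\rho/2}(z_0)}\le C(\rho N^2+N+\rho^{\gamma-1}).\tag{6}
$$
For $0<\eta<1/2$, the mean value theorem gives
$$
|Dw(z_0)|\le(\eta\rho)^{-1}\operatorname{osc}_{Q_\rho}w+(\eta\rho)^{\gamma_1}[Dw]_{\gamma_1;Q_{\rho/2}(z_0)}.
$$
Take the supremum over $z_0$, and fix $\eta$ small enough to absorb $C\eta^{\gamma_1}N$. Then $N\le C(\rho^{\gamma-1}+\rho N^2)$. Set $\rho=\delta/N$, where $\delta\le\rho_0$ and $C\delta\le1/2$. It follows that $N\le2C\delta^{\gamma-1}N^{1-\gamma}$, so $N$ is bounded. Finally, use (6) with $\rho=\rho_0$, decreasing $\gamma$ if necessary. ∎

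## 4. The frozen family

We first extend (T3) to quadratic gradient terms.

**Lemma 6.** *Let $\alpha,a^\nu$ be as in (T3), and let $h\in C^{2+\alpha}$. Let $f^\nu(z,r,p)$ be jointly continuous, with $|f^\nu(z,r,0)|\le K(1+|r|)$. For $|r|,|r'|\le M$ and $m=1+|p|+|p'|$, assume*
$$
|f^\nu(z,r,p)-f^\nu(z',r',p')|\le K_M\Big(m^2\big(\operatorname{dist}(z,z')^\alpha+|r-r'|\big)+m|p-p'|\Big).
$$
*Then*
$$
V_s+\min_\nu\{a^\nu:D^2V+f^\nu(z,V,DV)\}=0,\qquad V(T,\cdot)=h
$$
*has a unique solution in $C_b^{1,2}(S)$. Its $C^{2+\alpha}$ norm is bounded in terms of $|h|_{2+\alpha}$ and the constants in the hypotheses.*

*Proof.* The maximum principle gives uniqueness. It also gives an a priori bound $|V|_0\le M_0$ depending only on $K,T,|h|_0$.

Let $\pi_N$ denote projection onto the ball of radius $N$, and put $f_N^\nu(z,r,p)=f^\nu(z,\pi_{M_0}r,\pi_Np)$. These functions satisfy the hypotheses uniformly in $N$. Given $W\in C^{2+\alpha}$, solve (T3) with $f^\nu_N(z,W,DW)$ as the source. The maximum principle and interpolation give
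$$
|V|_0\le C_N,\qquad |V|_{2+\alpha}\le C_N'+\tfrac12|W|_{2+\alpha}\quad\text{if }|W|_0\le C_N.
$$
Thus $W\mapsto V$ preserves $\{|W|_0\le C_N,\ |W|_{2+\alpha}\le2C_N'\}$. This set is convex and compact for locally uniform convergence. The map is continuous, by compactness and uniqueness. The Schauder–Tychonoff theorem gives a fixed point $V$.

This fixed point satisfies $|V|_0\le M_0$. Choose a Borel minimizer $\nu(z)$ and apply Lemma 4. We obtain $|V|_\gamma\le C$, independently of $N$, and we may assume $\gamma<\alpha$. Put $X=1+|V|_{2+\alpha}$ and $\kappa=2+\alpha-\gamma$. Interpolation gives
$$
|V|_\alpha\le CX^{(\alpha-\gamma)/\kappa},\qquad|DV|_0\le CX^{(1-\gamma)/\kappa},\qquad|DV|_\alpha\le CX^{(1+\alpha-\gamma)/\kappa}.
$$
By (T3),
$$
X\le C(1+|DV|_0)^2(1+|V|_\alpha)+C(1+|DV|_0)|DV|_\alpha\le CX^{1-\gamma/\kappa}.
$$
So $X$ is bounded independently of $N$, and the truncation is inactive for large $N$. ∎

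**Lemma 7.** *Let $0<\alpha\le\alpha_0$, $u\in C^\alpha(S;U)$ and $v\in C^\alpha(S;\mathbb R^n)$. For every $\theta$, (1) has a unique solution in $C_b^{1,2}$. The map $\theta\mapsto\Theta(\theta;\cdot)$ is smooth into $C^{2+\alpha}$. It and each of its derivatives are bounded in terms of the data, $\alpha$, $|u|_\alpha$ and $|v|_\alpha$.*

*Proof.* Apply Lemma 6 to each scalar equation, with coefficients independent of $\nu$. By (A2), the equation and its terminal condition define a smooth map
$$
\mathbb R^{1+d}\times C^{2+\alpha}(S)\to C^\alpha(S)\times C^{2+\alpha}(\mathbb R^d).
$$
By linear Schauder theory, its derivative in $\Theta^i$ at the solution is invertible, with inverse bounded uniformly in $\theta$. The implicit function theorem gives smoothness. Repeated differentiation gives the bounds. ∎

The next proposition is the central estimate. Unlike those of Lemma 7, its constants do not depend on $|u|_\alpha$ or $|v|_\alpha$. Put
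$$
\beta(s)=(L+1)e^{(n+1)L(T-s)}-1.
$$

**Proposition 8.** *There are $\gamma>0$ and $C$, depending only on the data, with the following property. Let $u,v$ be as in Lemma 7, with $|v_i(s,x)|\le\beta(s)$ for all $i$. Then $|\Theta^i(\theta;s,x)|\le\beta(s)$, and for every $\theta$,*
$$
|\Theta|_\gamma+|\partial_\theta\Theta|_\gamma+|\partial_\theta^2\Theta|_0\le C.\tag{7}
$$
*In case (II), also*
$$
\sum_{k=0}^3\big(|\partial_\theta^k\Theta|_\gamma+|D\partial_\theta^k\Theta|_\gamma\big)\le C.\tag{8}
$$

*Proof.* We have $\beta(T)=L$ and $-\beta'\ge L(1+(n+1)\beta)$. So $\beta$ is a supersolution and $-\beta$ is a subsolution of each equation in (1). This proves the first assertion.

Fix $i$, $\theta$, and a unit vector in $\mathbb R^{1+d}$. Let $w_k$ be the $k$-th $\theta$-derivative of $\Theta^i$ in that direction. By polarization, it suffices to estimate the $w_k$. Put
$$
\mathcal L=\partial_s+a(z,u(z)):D^2,\qquad\mathcal L'=\mathcal L+F_p\cdot D,
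$$
where $F=F^i$ and its derivatives are evaluated along $w_0$. Passing to $\mathcal L'$ is the analytic counterpart of the Girsanov transformation in [WSY]. By (A3),
$$
|\mathcal L'w_0|+|(\mathcal L'+F_r)w_1|\le C(1+|Dw_0|^2).\tag{9}
$$
For a sufficiently large $\kappa$, the bounded function $\phi_0=e^{\kappa(w_0+\beta(0))}$ satisfies
$$
\mathcal L'\phi_0=\kappa\phi_0(\mathcal L'w_0+\kappa\,aDw_0\cdot Dw_0)\ge|Dw_0|^2-C.
$$
Hence $(\mathcal L'+F_r)(\pm w_1+A\phi_0)\ge-C$ for a large constant $A$. The maximum principle, whose bound does not involve the drift $F_p$, gives $|w_1|_0\le C$.

Differentiating once more and using (A3), we get
$$
|(\mathcal L'+F_r)w_2|\le C(1+|Dw_0|^2+|Dw_1|^2).
$$
For large $A'$, the bounded function $\phi_1=w_1^2/(2\lambda)+A'\phi_0$ satisfies
$$
\mathcal L'\phi_1\ge|Dw_0|^2+|Dw_1|^2-C.
$$
The same argument therefore gives $|w_2|_0\le C$. Since $|F_p|\le C(1+|Dw_0|)$, (9) shows that $(w_0,w_1)$ satisfies the hypotheses of Lemma 4. This proves (7).

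In case (II), the coefficient $a(z,u(z))$ satisfies the hypothesis of Lemma 5, with $\rho_0$ independent of $u$. So $w_0$ and $Dw_0$ are bounded in a Hölder norm. Suppose $w_j$ and $Dw_j$ are bounded for $j<k$. Differentiating (1) $k$ times gives $|(\mathcal L'+F_r)w_k|\le C$. Hence $|w_k|_0\le C$ and $|\mathcal Lw_k|\le C(1+|Dw_k|)$, and Lemma 5 applies to $w_k$. Induction proves (8). ∎

## 5. Existence

### The equation for the diagonal

Let $\Theta$ solve (1) for given $u,v$. Put $\Gamma(\theta;z)=G(\theta,\Theta(\theta;z))$ and $\widetilde V=\widehat\Gamma$. Define
$$
v^\Theta=\widehat\Theta,\qquad q^\Theta=\widehat{D\Theta},\qquad e^\Theta=\widehat{\partial_t\Gamma},
$$
$$
E^\Theta=\sum_{i,j}G_{ij}(z,v^\Theta)\,q_i^\Theta\otimes q_j^\Theta+\widehat{D_xD_y\Gamma}+\widehat{D_yD_x\Gamma}+\widehat{D_y^2\Gamma}.
$$
The chain rule gives
$$
\widetilde V_s-e^\Theta=\sum_iG_i(z,v^\Theta)\widehat{\partial_s\Theta^i},\qquad
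D^2\widetilde V-E^\Theta=\sum_iG_i(z,v^\Theta)\widehat{D^2\Theta^i}.\tag{10}
$$
If $v=v^\Theta$, multiplying (1) by $G_i(z,v)$ at $\theta=z$ and summing yields
$$
\widetilde V_s+\mathcal H(z,u,v,q^\Theta,D^2\widetilde V-E^\Theta)=e^\Theta.\tag{11}
$$
In case (I), $\Theta$ is independent of $y$ by uniqueness in Lemma 7. So in that case $E^\Theta=0$ and $q^\Theta=D\widetilde V$.

Let $\omega^\Theta=(v^\Theta,e^\Theta)$ in case (I), and $\omega^\Theta=(v^\Theta,e^\Theta,q^\Theta,E^\Theta)$ in case (II). For any $\Phi$,
$$
|\widehat\Phi|_\gamma\le C\sup_\theta\big(|\Phi(\theta;\cdot)|_\gamma+|\partial_\theta\Phi(\theta;\cdot)|_0\big).
$$
Set $\alpha=\min(\gamma,\alpha_0)$. Proposition 8 gives a constant $C_*$, independent of $u$ and $v$, such that
$$
|v_i|\le\beta\ \text{ for all }i\quad\Longrightarrow\quad|v_i^\Theta|\le\beta\ \text{ for all }i,\qquad|\omega^\Theta|_\alpha\le C_*.\tag{12}
$$

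### The fixed point

Let $\mathcal K$ be the set of tuples $\omega=(v,e)$ in case (I), or $\omega=(v,e,q,E)$ in case (II), with $|v_i|\le\beta$ and $|\omega|_\alpha\le C_*$. It is convex and compact for locally uniform convergence.

Given $\omega\in\mathcal K$, solve
$$
V_s+\min_{\nu\in U}\mathcal H(z,\nu,v,q,D^2V-E)=e,\qquad V(T,x)=G\big((T,x),h((T,x),x)\big).\tag{13}
$$
In case (I), here and below, $q$ stands for $DV$ and $E=0$. By Lemma 6, there is a unique solution, bounded in $C^{2+\alpha}$ uniformly over $\mathcal K$. Put
$$
u=\psi(z,v,q,D^2V-E).
$$
By (A4), $u$ is bounded in $C^\alpha$ uniformly over $\mathcal K$. Solve (1) with this $u$ and $v$, and define $\mathcal T\omega=\omega^\Theta$. By (12), $\mathcal T$ maps $\mathcal K$ into itself.

To prove continuity, let $\omega_j\to\omega$ in $\mathcal K$. By compactness and uniqueness for (13), $V_j\to V$ locally in $C^{1,2}$. Hence $u_j\to u$ locally uniformly. The bounds of Lemma 7 are uniform in $j$. Compactness and uniqueness for (1) then give convergence of $\partial_\theta^kD^l\Theta_j$, for all $k$ and $l\le2$, locally uniformly in $(\theta,z)$. Thus $\mathcal T\omega_j\to\mathcal T\omega$.

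The Schauder–Tychonoff theorem gives a fixed point. There $\widetilde V$ satisfies (11), and $V$ satisfies (13) with the minimum attained at $u$. Subtracting,
$$
\big(\partial_s+a(z,u):D^2+B\cdot D\big)(V-\widetilde V)=0,
$$
where $B$ is bounded in case (I) and zero in case (II). The terminal values agree, so $V=\widetilde V$. By (10), $D^2V-E$ is the matrix $P$ in (2). Also $v=\widehat\Theta$ and $q=\widehat{D\Theta}$. Hence $(\Theta,u)$ is a classical solution, and Lemma 7 gives the stated regularity. ∎

## 6. Uniqueness

Neither (I) nor (II) is used here. The proof rests on the fact that the difference between two minimizers enters the Hamiltonian only to second order. A related cancellation, for interior optimizers, is used in [D].

Let $(\Theta,u)$ and $(\widetilde\Theta,\tilde u)$ be classical solutions, with a common exponent $\alpha\le\alpha_0$. Lemma 7 applies to both. In particular, $\mathbf j=(v,q,P)$ and $\tilde{\mathbf j}$ are $C^\alpha$, and $v,\tilde v$ are Lipschitz. Write $\delta$ for differences, and put $\Delta=|\delta\mathbf j|$. By (A4), $|\delta u|\le C\Delta$.

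Suppose $\delta\Theta(\theta;\tau,\cdot)=0$ for all $\theta$. We show that $\delta\Theta=0$ on $I\times\mathbb R^d$, where $I=[\tau-\rho^2,\tau]$ and $\rho\le1$ is small and independent of $\tau$. Taking $T/\rho^2$ to be an integer and starting at $\tau=T$ then proves uniqueness. Constants may depend on the two solutions, but not on $\rho$ or $\tau$. On this slab,
$$
\Delta\le C\rho^\alpha.\tag{14}
$$

**Step 1: the difference equation.** With $\mathcal L=\partial_s+a(z,u):D^2$, we have $\mathcal L\delta\Theta^i=-R^i-N^i$, where
$$
\begin{aligned}
R^i={}&(a(z,u)-a(z,\tilde u)):D^2\widetilde\Theta^i\\
&+F^i(\theta,z,u,\tilde v,\widetilde\Theta^i,D\widetilde\Theta^i)-F^i(\theta,z,\tilde u,\tilde v,\widetilde\Theta^i,D\widetilde\Theta^i),\\
N^i={}&F^i(\theta,z,u,v,\Theta^i,D\Theta^i)-F^i(\theta,z,u,\tilde v,\widetilde\Theta^i,D\widetilde\Theta^i).
\end{aligned}
$$
By (A1)–(A2), for $k=0,1$,
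$$
|\partial_\theta^kR|\le C\Delta,\qquad|\partial_\theta^kN|\le C|\delta v|+C\sum_{l\le k}\big(|\partial_\theta^l\delta\Theta|+|D\partial_\theta^l\delta\Theta|\big).\tag{15}
$$

Put $\mu_i(z)=G_i(z,\tilde v(z))$, a Lipschitz function. Then
$$
\sum_i\mu_i\widehat{R^i}=\mathcal H(z,u,\tilde{\mathbf j})-\mathcal H(z,\tilde u,\tilde{\mathbf j})\ge0.
$$
The same difference with $\mathbf j$ in place of $\tilde{\mathbf j}$ is nonpositive. The two differences are within $C|\delta u|\Delta$ of each other, because $\partial_{\mathbf j}\mathcal H$ is Lipschitz in $u$. Thus
$$
0\le\sum_i\mu_i\widehat{R^i}\le C\Delta^2\le C\rho^\alpha\Delta.\tag{16}
$$

**Step 2: weighted estimates.** Let $\ell=d+2$. For $x_0\in\mathbb R^d$, put $Q=I\times B_\rho(x_0)$ and $\theta_0=(\tau,x_0)$. Define
$$
\|g\|_Q=\|g\|_{L^\ell(Q)},\qquad\|g\|_*=\sup_{x_0}\|g\|_Q,\qquad
\|g\|_{x_0}=\Big\|g\,e^{-\sqrt{1+|x-x_0|^2/\rho^2}}\Big\|_{L^\ell(I\times\mathbb R^d)}.
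$$
Covering $\mathbb R^d$ by balls of radius $\rho$ gives
$$
\|g\|_Q\le C\|g\|_{x_0},\qquad\|g\|_{x_0}+\rho^{-1}\big\||z-\theta_0|\,g\big\|_{x_0}\le C\|g\|_*.\tag{17}
$$
For $w\in C_b^{1,2}$ with $w(\tau,\cdot)=0$,
$$
\rho^{-2}\|w\|_{x_0}+\rho^{-1}\|Dw\|_{x_0}+\|D^2w\|_{x_0}\le C\|\mathcal Lw\|_{x_0}.\tag{18}
$$
To see this, rescale to $\rho=1$ and apply the $W^{1,2}_\ell$ estimate to $w$ times the weight. Rescaling improves the modulus of continuity of $a(z,u(z))$. The weight only adds bounded lower-order coefficients.

Let $X=\|\Delta\|_*<\infty$. Apply (18) and (15), absorbing lower-order terms for small $\rho$. For every $\theta$ and $k=0,1$,
$$
\rho^{-2}\|\partial_\theta^k\delta\Theta\|_{x_0}+\rho^{-1}\|D\partial_\theta^k\delta\Theta\|_{x_0}+\|D^2\partial_\theta^k\delta\Theta\|_{x_0}\le CX.\tag{19}
$$

**Step 3: restriction to the diagonal.** For $z\in Q$ we have $|z-\theta_0|\le2\rho$. Since $\ell>d+1$, Morrey's inequality in the variable $\theta$ gives
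$$
|\Phi(z;z)-\Phi(\theta_0;z)|^\ell\le C\rho^{\ell-d-1}\int_{|\theta-\theta_0|<2\rho}|\partial_\theta\Phi(\theta;z)|^\ell\,d\theta.
$$
Integrate over $Q$, taking $\Phi=\delta\Theta$, $D\delta\Theta$ and $D^2\delta\Theta$ in turn. With (19), this yields
$$
\|\delta v\|_*+\|\delta q\|_*+\big\|\widehat{D^2\delta\Theta}-D^2\delta\Theta(\theta_0;\cdot)\big\|_Q\le C\rho X.\tag{20}
$$
Let $W=\sum_i\mu_i(\theta_0)\,\delta\Theta^i(\theta_0;\cdot)$. We have $|\delta P-\sum_i\mu_i\widehat{D^2\delta\Theta^i}|\le C|\delta v|$, and $\mu$ is Lipschitz. So (19)–(20) give
$$
\|\delta P-D^2W\|_Q\le C\rho X.\tag{21}
$$

**Step 4: conclusion.** By (15) and (16),
$$
|\mathcal LW|\le C(\rho^\alpha+|z-\theta_0|)\Delta+C\big(|\delta v|+|\delta\Theta(\theta_0;\cdot)|+|D\delta\Theta(\theta_0;\cdot)|\big).
$$
Estimates (17)–(20) now give $\|D^2W\|_Q\le C\rho^\alpha X$. Together with (20) and (21), this proves $X\le C\rho^\alpha X$. For small $\rho$ we get $X=0$, and (19) gives $\delta\Theta=0$. This completes the proof of Theorem 1. ∎

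## 7. Proof of Theorem 2

The closed-loop coefficients are bounded, continuous and uniformly nondegenerate. The closed-loop equation therefore has a weak solution, unique in law [SV]. We also use the standard theory of scalar quadratic BSDEs [Ko; WSY, Section 2]. A bounded solution exists in a Brownian filtration. Its martingale part is BMO, and Girsanov linearization shows that bounded solutions are unique.

Fix $\theta=(t,x)$. By Itô's formula, $Y^i_s=\Theta^i(\theta;s,X_s)$ once the feedback $u$ is in use. In particular, $J(t,x;u)=G(\theta,v(\theta))$.

On $[t,t+\epsilon]$, put $\bar Y=Y^i-\Theta^i(\theta;\cdot,X)$ and $\bar Z=Z^i-\sigma^\top D\Theta^i$. Then
$$
\bar Y_s=\int_s^{t+\epsilon}\big(k^i(\tau,X_\tau,\nu_\tau)+c_\tau\bar Y_\tau+B_\tau\cdot\bar Z_\tau\big)d\tau-\int_s^{t+\epsilon}\bar Z_\tau\,dW_\tau.
$$
Here $|c|\le L$ and $|B|\le C(1+|\bar Z|)$. The function $k^i(z,\nu)$ is the left side of the differential equation in (1), with $u(z)$ replaced by $\nu$. It is bounded in $C^\alpha$, uniformly in $\nu$ and $\theta$.

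Since $\int B\,dW$ is BMO, Girsanov's theorem gives $|\bar Y|\le C\epsilon$. Itô's formula for $\bar Y^2$ gives
$$
\mathbb E\int|\bar Z|^2\le C\epsilon^2+C\epsilon\,\mathbb E\int|\bar Z|^2.
$$
For small $\epsilon$, it follows that $\mathbb E\int|\bar Z|^2\le C\epsilon^2$ and $\mathbb E\int|c\bar Y+B\cdot\bar Z|\le C\epsilon^{3/2}$. Since $\mathbb E|X_\tau-x|^\alpha\le C\epsilon^{\alpha/2}$,
$$
Y_t^i-v_i(\theta)=\mathbb E\int_t^{t+\epsilon}k^i(\theta,\nu_\tau)\,d\tau+O(\epsilon^{1+\alpha/2}).
$$
By (1)–(2),
$$
\sum_iG_i(\theta,v(\theta))\,k^i(\theta,\nu)=\mathcal H(\theta,\nu,\mathbf j(\theta))-\mathcal H(\theta,u(\theta),\mathbf j(\theta))\ge0.
$$
Taylor expansion of $G$ proves the claim for small $\epsilon$. For the remaining $\epsilon$, it follows from boundedness of the costs. ∎

## 8. Proof of Theorem 3

The singular profile is a parabolic version of the Lawson–Osserman cone [LO]. We make it an equilibrium by building a hedging problem around it.

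**Step 1: the profile.** Write $x=(x',x'')\in\mathbb R^4\times\mathbb R^3$, and identify $x'$ with $(\zeta_1,\zeta_2)\in\mathbb C^2$. The Hopf map has components
$$
H_1=|\zeta_1|^2-|\zeta_2|^2,\qquad H_2=2\operatorname{Re}\zeta_1\bar\zeta_2,\qquad H_3=2\operatorname{Im}\zeta_1\bar\zeta_2.
$$
We have $H_j(x')=M_jx'\cdot x'$, where $M_j$ is symmetric and traceless, with $M_j^2=I$. Also $\sum_jH_j^2=|x'|^4$. Differentiating this identity gives $\sum_jH_jM_jx'=|x'|^2x'$.

For $s>0$, put
$$
R=(s+|x'|^2)^{1/2},\qquad\xi=x'/R,\qquad w_j(s,x')=H_j(x')/R.
$$
Then $|\xi|\le1$, and direct differentiation gives
$$
Dw_j=\Phi_j(\xi):=2M_j\xi-H_j(\xi)\xi,\qquad
(\partial_s+\Delta_{x'})w_j=\frac{H_j(x')}{R^3}\Big(3|\xi|^2-\frac{17}2\Big).
$$
The function $w_j$ is invariant under $x'\mapsto e^{i\vartheta}x'$. Differentiating twice in $\vartheta$ gives
$$
D^2w_j:(i\xi\otimes i\xi)=R^{-2}\,x'\cdot Dw_j=\frac{H_j(x')}{R^3}(2-|\xi|^2),
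$$
where $i\xi$ is regarded as a vector in $\mathbb R^4$. Therefore
$$
\partial_sw_j+A(\xi):D^2w_j=0,\qquad A(\xi)=I+\frac{17/2-3|\xi|^2}{2-|\xi|^2}\;i\xi\otimes i\xi.\tag{22}
$$
The matrix $A$ is smooth on the closed unit ball, and $A\ge I$ there.

Moreover, $\sum_jM_j\Phi_j(\xi)=(6-|\xi|^2)\xi$. The Jacobian of this map is symmetric and at least $3I$ on the unit ball. Since each $M_j$ is orthogonal, Cauchy–Schwarz gives
$$
\sum_j|\Phi_j(\xi)-\Phi_j(\eta)|^2\ge3|\xi-\eta|^2\qquad(|\xi|,|\eta|\le1).\tag{23}
$$

**Step 2: the control set and running cost.** Define a symmetric $7\times7$ matrix $\mathbf a(\xi)$ by
$$
\mathbf a(\xi)p\cdot p=A(\xi)\Big(p'+\sum_jp_j''\Phi_j(\xi)\Big)\cdot\Big(p'+\sum_jp_j''\Phi_j(\xi)\Big)+|p''|^2.
$$
It is smooth and positive definite on the closed unit ball. Choose $0<\lambda<\Lambda$ with $\lambda I\le\mathbf a\le\Lambda I$. Let $U$ be the set of symmetric matrices with these bounds, and take $a(z,u)=u$.

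Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. Put $n_j(\eta)=(-\Phi_j(\eta),e_j)$ and $\Pi(\eta)=\sum_jn_j(\eta)\otimes n_j(\eta)$. By (23),
$$
\mathbf a(\xi)n_j(\xi)\cdot n_j(\xi)=1,\qquad\mathbf a(\xi):\Pi(\eta)\ge3+3|\xi-\eta|^2.\tag{24}
$$
Choose $c>0$ with $c|\mathbf a(\xi)-\mathbf a(\eta)|^2\le3|\xi-\eta|^2$, and set
$$
g(u)=\max_{|\eta|\le1}\big\{3-u:\Pi(\eta)+c|u-\mathbf a(\eta)|^2\big\}.
$$
The function $g$ is Lipschitz on $U$, and $g-c|u|^2$ is convex. So $u:P+g(u)$ has a unique minimizer $\psi(P)$ over $U$, and $\psi$ is Lipschitz.

By (24), $g(\mathbf a(\xi))=0$ and $\mathbf a(\xi):\Pi(\xi)=3$. By the definition of $g$,
$$
u:\Pi(\xi)+g(u)\ge3+c|u-\mathbf a(\xi)|^2.
$$
Hence
$$
\psi(\Pi(\xi))=\mathbf a(\xi).\tag{25}
$$

**Step 3: the problem.** Let $\varphi_j(s,x)=x_j''-w_j(s,x')$. Use seven components, indexed $0,\dots,6$, with
$$
F^0=g(u),\qquad F^1=\dots=F^6=0,\qquad h^0=0,\qquad h^{2j-1}+ih^{2j}=e^{T+i\varphi_j(T,x)}.
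$$
Take $G(\theta,v)=v_0-\frac12\chi(t)\sum_{k=1}^6v_k^2$, where $\chi\in C_b^\infty(\mathbb R)$ equals $e^{-2t}$ on $[0,T]$.

All derivatives of $w_j(T,\cdot)$ of positive order are bounded, so $h\in C_b^\infty$. Also $\mathcal H=u:P+g(u)$. Thus (A1)–(A4) hold. The dynamics are $dX=\sqrt{2u}\,dW$. Up to a function of $t$, the cost is
$$
\mathbb E\int_t^Tg(u_s)\,ds+\frac12e^{2(T-t)}\sum_{j=1}^3\operatorname{Var}\big(e^{i\varphi_j(T,X_T)}\big).
$$

**Step 4: the singularity.** For $s>0$, set
$$
u=\mathbf a(\xi),\qquad\Theta^0=0,\qquad\Theta^{2j-1}+i\Theta^{2j}=e^{s+i\varphi_j}.
$$
We have $D\varphi_j=n_j(\xi)$, and (22) gives $(\partial_s+u:D^2)\varphi_j=0$. By (24),
$$
(\partial_s+u:D^2)e^{s+i\varphi_j}=(1-uD\varphi_j\cdot D\varphi_j)\,e^{s+i\varphi_j}=0.
$$
Since $g(u)=0$, (1) holds. Furthermore,
$$
P=-\sum_j\big(\cos\varphi_j\,D^2\cos\varphi_j+\sin\varphi_j\,D^2\sin\varphi_j\big)=\sum_jD\varphi_j\otimes D\varphi_j=\Pi(\xi).
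$$
By (25), (2) holds too. This is a classical solution on $[\tau,T]\times\mathbb R^7$ for every $\tau>0$.

By the uniqueness in Theorem 1, a classical solution on $[0,T]$ would agree with it for $s>0$. By continuity, at $s=0$ and $x=(x_1,0,\dots,0)$ it would satisfy
$$
\Theta^2=-\sin|x_1|.
$$
This function is not differentiable at $x_1=0$, a contradiction. ∎
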